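\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Exact rates for large covariance matrices]{Exact rates of strong approximation for variance-covariance matrices of high-dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how closely a Brownian motion can follow a bilinear form of the sequential sample covariance matrix of a high-dimensional linear process. The innovations have $2p>4$ moments, the squared coefficients are $O(j^{-3/2-\theta})$, which allows for long memory, and the projection vectors are $\ell_1$-bounded. If the asymptotic variance is positive, a nondecreasing almost sure rate $r(k)$ is attainable throughout this class if and only if $\sum_k r(k)^{-\min(p,p_\theta)}<\infty$, where $p_\theta=(2+4\theta)/(1-2\theta)$. For innovations without skewness the same holds with $2\theta$ in place of $\theta$. We also find the optimal rates in $L_p$, and the optimal rate when the variance may degenerate. No constant depends on the dimension or the sample size, which confirms a conjecture of Steland and von Sachs.

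Keywords: Brownian motion, change-points, Koml\'os--Major--Tusn\'ady approximation, long memory, sample covariance matrix.
\end{abstract}

\section{Introduction}

When the dimension of a time series is comparable to the sample size, or larger, inference on its covariance matrix is often based on bilinear forms of the sample covariance matrix. Change-point tests and scan statistics depend on the whole path of the associated partial sums. Their theory therefore rests on strong approximations by Brownian motion, and the size of the error decides which procedures can be justified.

Kouritzin (1995), using a theorem of Philipp (1986), obtained such an approximation for cross-covariances of two linear processes that may have long memory. Steland and von Sachs (2017, Theorem 4.1) extended it to $\ell_1$-bounded projections in growing dimension. Their error bound is $C_nk^{1/2-\lambda}$, with an unspecified $\lambda>0$ and a factor $C_n$ depending on the sample size $n$. Their limit theorems assume $C_nn^{-\lambda}\to0$, and they conjectured that $C_n$ can be chosen free of $n$. The approach was developed further by Steland (2020) and Bours and Steland (2021). Mies and Steland (2023, 2024) obtained dimension-free bounds for nonlinear, nonstationary series. These need summable physical dependence measures, and the error is never below $k^{1/3}$.

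For i.i.d.\ summands with $p$ moments the optimal error is $o(k^{1/p})$, see Koml\'os, Major and Tusn\'ady (1976). Berkes, Liu and Wu (2014) reached this rate under dependence, and Li and Wu (2026) recently found the sharp condition in terms of the physical dependence measure. For the square of a linear process with coefficients $j^{-\beta}$ their condition reads $\beta>3/2-1/p$, and their slower rates need $\beta>1$. Long memory is thus excluded.

The present paper gives the exact rates in the whole range $3/4<\beta<1$ considered by Steland and von Sachs. For i.i.d.\ innovations with $2p$ moments and a positive asymptotic variance, the rate $o(k^{1/p})$ is guaranteed if and only if
\[
\beta>\frac{p+1}{p+2},\qquad\text{or, if the third moment vanishes,}\qquad \beta>\frac{7p+10}{8p+16}.
\]
Both thresholds lie in the long memory region. Below them, a series test describes all attainable rates. The bounds are uniform in $n$, and the conjecture follows.

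The closest earlier results are those of Li and Wu (2026) on partial sums of a short memory linear process itself. They obtain a threshold and series tests of the same type. They also correct large errors in Haar coordinates at a cost in total variation, and they prove lower bounds by quadratic variations. Both devices reappear below. For the quadratic statistics studied here, which have a slowly decaying random volatility, we use a different coupling. The Haar coefficients of the statistic are observed in Gaussian noise, from coarse to fine scales, and the Brownian motion is built from the innovation process of this filtering problem. This is a multiscale form of the F\"ollmer drift and of stochastic localization, see F\"ollmer (1985), Eldan (2013) and Eldan, Mikulincer and Zhai (2020). The drift is bounded by a resampling identity, in the spirit of Ledoux, Nourdin and Peccati (2015) and Bonis (2020). An earlier use of Stein's method for strong embeddings is Chatterjee (2012).

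Section~\ref{S2} introduces the statistic, and Section~\ref{S3} the model and two preliminary reductions. Section~\ref{S4} states the approximations and the matching lower bounds. Applications follow in Section~\ref{S5}. All proofs are in the appendix.

\section{Projections of high-dimensional time series}\label{S2}

Let $\mathbf Y_{nk}=(Y_{nk}^{(1)},\dots,Y_{nk}^{(d_n)})'$, $k\ge1$, be centered random vectors of arbitrary dimension $d_n$. For $\mathbf v_n,\mathbf w_n\in\mathbb R^{d_n}$ put $D_{n0}=0$ and
\[
D_{nk}=\mathbf v_n'\sum_{i\le k}\bigl(\mathbf Y_{ni}\mathbf Y_{ni}'-E\mathbf Y_{ni}\mathbf Y_{ni}'\bigr)\mathbf w_n .
\]
Thus $D_{nn}/n$ is the centered sample covariance of the two projections. A \emph{coupling} is a probability space carrying a version of $(D_{nk})_{k\ge1}$ and a standard Brownian motion $B_n$. Its error is
\[
\Delta_{nk}=D_{nk}-\alpha_nB_n(k),
\]
where $\alpha_n^2$ is the asymptotic variance defined below. It suffices to construct $B_n$ at integer times, since independent Brownian bridges fill in the rest.

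\section{The linear process framework}\label{S3}

\subsection{Model and assumptions}

Write $\ab{j}=1+|j|$. Let $\epsilon_k$, $k\in\mathbb Z$, be independent and centered, with variances $\sigma_k^2$, and let
\[
Y_{nk}^{(\nu)}=\sum_{j\ge0}c_{nj}^{(\nu)}\epsilon_{k-j},\qquad 1\le\nu\le d_n .
\]

\textbf{Assumption (A).} There are $p>2$, $0<\theta<1/2$ and $C_0$ such that, for all $n,k,j,\nu$,
\[
E|\epsilon_k|^{2p}\le C_0,\qquad |c_{nj}^{(\nu)}|^2\le C_0\ab{j}^{-3/2-\theta},\qquad \|\mathbf v_n\|_{\ell_1},\|\mathbf w_n\|_{\ell_1}\le C_0 .
\]

These are the assumptions of Steland and von Sachs (2017), with $2p=4+\delta$. The rates are governed by an exponent $\kappa$. In general $\kappa=\theta$. If $E\epsilon_k^3=0$ for all $k$ and $\theta<1/4$, we may take $\kappa=2\theta$ instead. Since $\theta$ can be lowered, every $\kappa<1/2$ is available if the third moments vanish and $\theta\ge1/4$. Put
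\[
p_\kappa=\frac{2+4\kappa}{1-2\kappa},\qquad \bar p=\min(p,p_\kappa).
\]

\textbf{Assumption (V).} There are $\alpha_n\ge0$ such that, for all $n,m\ge1$ and $k\ge0$,
\[
|\Var(D_{n,k+m}-D_{nk})-\alpha_n^2m|\le C_0m^{1-\kappa}.
\]

This corresponds to the variance bound in Lemma 3.1 of Steland and von Sachs (2017). It does not follow from (A), and some condition of this kind is needed. Indeed, let $Y_k=\epsilon_k$ be normal, with variance alternately $1$ and $2$ on the intervals $(j!,(j+1)!]$. Then $D_k/\sqrt k$ has two different subsequential limit laws. However, (V) is automatic under the following condition.

\textbf{Assumption (S).} $E\epsilon_k^2=1$, and $E\epsilon_k^4=\gamma$ does not depend on $k$.

Constants $C,c$, and those implied by $\lesssim$ and $\asymp$, may depend on $p,\theta,\kappa,C_0$ and on fixed auxiliary exponents. They never depend on $n$, $d_n$ or the weights. We often omit the index $n$.

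\subsection{Preliminary approximations}

Let $\beta=3/4+\theta/2$, $a_j=\sum_\nu v_\nu c_j^{(\nu)}$ and $b_j=\sum_\nu w_\nu c_j^{(\nu)}$. For $s\ge0$, $l\ge1$ put
\[
f(s,l)=a_sb_{s+l}+b_sa_{s+l},\qquad g_l=\sum_sf(s,l),\qquad g_0=\sum_sa_sb_s,\qquad U_k=g_0(\epsilon_k^2-\sigma_k^2),
\]
and define
\begin{equation}\label{xi}
\xi_k=U_k+\sum_{s\ge0,\,l\ge1}f(s,l)\epsilon_{k-s}\epsilon_{k-s-l},\qquad
\xi_k^\circ=U_k+\epsilon_k\sum_{l\ge1}g_l\epsilon_{k-l}.
\end{equation}
We write $S(A)=\sum_{k\in A}\xi_k$. By (A), $|a_j|+|b_j|\lesssim\ab j^{-\beta}$, so that
\begin{equation}\label{fb}
|f(s,l)|\lesssim\ab s^{-\beta}(s+l)^{-\beta}.
\end{equation}

\begin{lemma}\label{L1}
Assume (A). Then
\begin{gather}
\sum_{s\ge d}|f(s,l)|\lesssim(d+l)^{-1/2-\theta},\qquad \|f(s,\cdot)\|_{\ell_2}\lesssim\ab s^{-1-\theta},\label{f2}\\
|\Cov(\xi_k,\xi_{k+h})|\lesssim\ab h^{-1-2\theta},\qquad \Bigl\|\max_{k\le m}|D_{u+k}-D_u|\Bigr\|_p\lesssim\sqrt m .\label{cov}
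\end{gather}
Moreover $D_k=\sum_{i\le k}\xi_i+R_0-R_k$ with $\sup_k\|R_k\|_p\lesssim1$, and $(R_k)$ is stationary for i.i.d.\ innovations. Under (S), Assumption (V) holds with $\alpha_n^2=g_0^2(\gamma-1)+\sum_{l\ge1}g_l^2$, and
\begin{equation}\label{mart}
\Bigl\|\max_{k\le N}\Bigl|\sum_{i\le k}(\xi_i-\xi_i^\circ)\Bigr|\Bigr\|_p\lesssim N^{1/2-\theta}+N^{1/p}.
\end{equation}
\end{lemma}

The next lemma removes heavy tails without changing any covariance. Put $\tau=1/(2p+2)$, so that $\tau<1/6$ and $2\tau<1/p$.

\begin{lemma}\label{L2}
Assume (A). On an extension of the probability space there are independent centered pairs $(\tilde\epsilon_i,\tilde U_i)$, with the same covariance matrices as $(\epsilon_i,U_i)$, such that for every $q\ge2$
\[
E\tilde\epsilon_i^4\lesssim1,\qquad\|\tilde\epsilon_i\|_q\lesssim\ab i^\tau,\qquad E|\tilde U_i|^q\lesssim\ab i^{2\tau(q-2)}EU_i^2 .
\]
If $\tilde\xi_k$ is formed from these pairs as in \eqref{xi}, then
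\begin{equation}\label{trunc}
\Bigl\|\max_{k\le N}\Bigl|\sum_{i\le k}(\xi_i-\tilde\xi_i)\Bigr|\Bigr\|_p\lesssim N^{1/p},
\end{equation}
and likewise for $\xi^\circ$. For i.i.d.\ innovations one can instead achieve $\sum_{i\le k}(\xi_i-\tilde\xi_i)=o(k^{1/p})$ a.s.
\end{lemma}

\section{Asymptotics}\label{S4}

The main result says that long memory acts on the almost sure rate like a moment restriction of order $p_\kappa$. Throughout, $r$ is a positive nondecreasing sequence.

\begin{theorem}\label{T1}
Assume (A), (V) and $\alpha_n\ge\alpha_*>0$. Here $C$ may also depend on $\alpha_*$.
\begin{itemize}
\item[(i)] For every $r$ and $n$ there is a coupling with
\[
P\bigl(|\Delta_{nk}|>r(k)\text{ for some }k\ge1\bigr)\le C\sum_kr(k)^{-p}+C\Bigl(\sum_kr(k)^{-p_\kappa}\Bigr)^{1/2}.
\]
\item[(ii)] If $\sum_kr(k)^{-\bar p}<\infty$, there are couplings such that $\Delta_{nk}=o(r(k))$ a.s.\ as $k\to\infty$ for each $n$, and the variables $\sup_k|\Delta_{nk}|/r(k)$, $n\ge1$, are tight.
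\item[(iii)] If the innovations are i.i.d.\ and $p<p_\kappa$, then for each $n$ there is a coupling with $\Delta_{nk}=o(k^{1/p})$ a.s.
\end{itemize}
\end{theorem}

The optimal rates in $L_p$ are different. Averaging over many coordinates can also drive $\alpha_n$ to zero, and the second part of the next theorem allows for this.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] Under (A) and (V), if $\alpha_n>0$, there is a coupling such that for all $N\ge1$
\[
\Bigl\|\max_{k\le N}|\Delta_{nk}|\Bigr\|_p\le C\alpha_n^{-2}\bigl(N^{1/2-\kappa}+N^{1/p}\bigr).
\]
\item[(ii)] Under (A) and (S), whatever the value of $\alpha_n\ge0$, there is a coupling such that for all $N\ge1$
\[
\Bigl\|\max_{k\le N}|\Delta_{nk}|\Bigr\|_p\le C\bigl(N^{1/2-\theta}+N^{1/p}\bigr).
\]
\end{itemize}
\end{theorem}

The constant in the conjecture of Steland and von Sachs has to be random, because $D_{n1}$ may be bounded while $\alpha_nB_n(1)$ is not. In that form the conjecture is true. As in their theorem, a version is chosen for each $n$ separately.

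\begin{corollary}\label{C1}
Assume (A) and (V). There are $\lambda>0$, couplings for all $n$ on one probability space, and a finite random variable $C^*$ such that a.s.
\[
|\Delta_{nk}|\le C^*k^{1/2-\lambda}\qquad\text{for all }n,k\ge1 .
\]
Under (S), every $\lambda<\min\{\theta,\frac12-\frac1p\}$ is admissible. If $\inf_n\alpha_n>0$, every $\lambda<\min\{\frac{2\kappa}{1+2\kappa},\frac12-\frac1p\}$ is admissible.
\end{corollary}

The terms due to memory cannot be improved, even in dimension one and with all moments finite.

\begin{theorem}\label{T3}
Let $d_n=1$, $\mathbf v_n=\mathbf w_n=1$ and $c_j=\ab j^{-\beta}$. Let the innovations be i.i.d.\ with mean zero and variance one, and suppose that either
\begin{itemize}
\item[(a)] they take two values, $E\epsilon_0^3>0$ and $\kappa=\theta$, or
\item[(b)] they are normal, $\theta<1/4$ and $\kappa=2\theta$.
\end{itemize}
Then $\alpha>0$, and every coupling has the following properties.
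\begin{itemize}
\item[(i)] $\|\Delta_N\|_2\ge cN^{1/2-\kappa}$ for $N\ge4$.
\item[(ii)] If $\sum_kr(k)^{-p_\kappa}=\infty$, then $\limsup_k|\Delta_k|/r(k)=\infty$ a.s.
\item[(iii)] For each $\varepsilon>0$ there are $c_\varepsilon>0$ and $N_\varepsilon$, not depending on the coupling, such that $P(\max_{k\le N}|\Delta_k|\le c_\varepsilon N^{1/p_\kappa})\le\varepsilon$ for $N\ge N_\varepsilon$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R1}
The terms involving $p$ are sharp for the classical reason. If $\sum r(k)^{-p}=\infty$, choose $y_k\ge k^{1/p}$ with $y_k/r(k)\to\infty$ and $\sum y_k^{-p}=\infty$. Let $Y_k=\epsilon_k$ be symmetric, with $\epsilon_k^2$ having an atom of mass $y_k^{-p}/2$ at $y_k$. Place the remaining mass at $0$ and at a point of $(0,6]$ so that $E\epsilon_k^2=1$ and $E\epsilon_k^4=3$. Then $D_k$ jumps by $y_k-1$ infinitely often, whereas the Brownian increments are $O(\sqrt{\log k})$. Hence $\limsup|\Delta_k|/r(k)=\infty$ a.s. The choice $y_k\equiv N^{1/p}$ shows in the same way that the term $N^{1/p}$ in Theorem~\ref{T2} is needed. Together with Theorem~\ref{T3}, this makes the series test in Theorem~\ref{T1}(ii) necessary and sufficient for the class. The condition $p<p_\kappa$ in (iii) is necessary as well.
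\end{remark}

\begin{remark}\label{R2}
Without a lower bound on $\alpha_n$, the term $N^{1/2-\theta}$ is sharp even in probability and for normal innovations. Let $Z_k=n^{-\beta}\sum_{0\le j<n}\epsilon_{k-j}$, and let the two projections be $Z_{k-n}$ and $Z_k-Z_{k-2n}$. Then (A) holds. The sum $D_{nk}$ telescopes, so $\alpha_n=0$. In $D_{nn}$ the coefficient of $\epsilon_i\epsilon_{j-n}$, $1\le i,j\le n/2$, is at least $n^{1-2\beta}/2$. Thus $\|D_{nn}\|_2\gtrsim n^{1/2-\theta}$. By hypercontractivity and the Paley--Zygmund inequality, $|\Delta_{nn}|\gtrsim n^{1/2-\theta}$ with probability bounded away from zero. In particular, neither of the two explicit bounds on $\lambda$ in Corollary~\ref{C1} can be raised.
\end{remark}

\section{Applications}\label{S5}

Let the assumptions of Theorem~\ref{T1} hold. Taking $r(k)=x\max(1,k/n)$ gives a coupling with
\begin{equation}\label{fin}
P\Bigl(\max_{k\le n}|\Delta_{nk}|>x\Bigr)\lesssim nx^{-p}+(nx^{-p_\kappa})^{1/2}.
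\end{equation}

\subsection{Change-point analysis}

The CUSUM statistic for a change in the covariance of two projections is $V_n^0=\alpha_n^{-1}n^{-1/2}\max_{k\le n}|D_{nk}-\frac knD_{nn}|$. Put $\pi_n=n^{-\kappa}+n^{-(p-2)/(2p+2)}$. For $x=\sqrt n\,\pi_n$ the right side of \eqref{fin} is $O(\pi_n)$. The supremum of the modulus of a Brownian bridge $B^0$ has a bounded density, and discretizing it costs $O(\sqrt{\log n/n})$. Therefore, in any dimension,
\[
\sup_y\Bigl|P(V_n^0\le y)-P\Bigl(\sup_{t\le1}|B^0(t)|\le y\Bigr)\Bigr|\lesssim\pi_n .
\]
By \eqref{fin}, the scan statistic $\alpha_n^{-1}h^{-1/2}\max_{k\le n-h}|D_{n,k+h}-D_{nk}|$ is within $o_P((\log n)^{-1/2})$ of its Brownian counterpart whenever $h/(n^{2/\bar p}\log n)\to\infty$. This is the accuracy needed to transfer Gumbel limits.

\subsection{Fractionally integrated series}

For fractional noise of order $d\in(0,1/4)$ we have $\theta=1/2-2d$. Suppose that the innovations are i.i.d.\ with all moments finite. Then the error is a.s.\ $O(k^{\chi+\varepsilon})$ for every $\varepsilon>0$, where $\chi=d/(1-2d)$ in general and $\chi=(8d-1)_+/(6-16d)$ without skewness. In the latter case the error can be made smaller than any prescribed power of $k$ for all $d\le1/8$.

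\appendix
\section{Proofs}

We write $E_{i-1}$ for conditional expectation given the past. Three known results are used.

\emph{Rosenthal's inequality} (Burkholder 1973, Pinelis 1994). For martingale differences $y_i$ in a Hilbert space and $q\ge2$,
\begin{equation}\label{Ros}
\Bigl\|\max_k\Bigl|\sum_{i\le k}y_i\Bigr|\Bigr\|_q\lesssim\Bigl\|\Bigl(\sum_iE_{i-1}|y_i|^2\Bigr)^{1/2}\Bigr\|_q+\Bigl(\sum_i\|y_i\|_q^q\Bigr)^{1/q}.
\end{equation}
For nonnegative adapted $y_i$, the same bound holds for $\|\sum y_i\|_q$ with first term $\|\sum E_{i-1}y_i\|_q$.

\emph{Sakhanenko's inequality} (Sakhanenko 1985). For $s>2$, independent centered $\Xi_1,\dots,\Xi_m$ can be coupled with independent standard normal $\zeta_i$ so that
\[
E\max_k\Bigl|\sum_{i\le k}(\Xi_i-\|\Xi_i\|_2\zeta_i)\Bigr|^s\le C_s\sum_iE|\Xi_i|^s .
\]

\emph{Maximal coupling} (Goldstein 1979; Thorisson 2000, Chapter 4). Two random sequences in a Polish space can be coupled so that, for every $j$, the probability that they differ at some index $i\ge j$ equals the total variation distance between the laws of their tails from $j$ on.

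Throughout, $\cB_j=[2^j,2^{j+1})\cap\mathbb N$, $j\ge0$.

\begin{proof}[Proof of Lemma~\ref{L1}]
Summing \eqref{fb} gives \eqref{f2}, since $1/2<\beta<1$. For $h\ge1$,
\[
|\Cov(\xi_k,\xi_{k+h})|\lesssim\sum_{s,l}|f(s,l)f(s+h,l)|\lesssim\Bigl(\sum_{s\ge0}\ab s^{-\beta}\ab{s+h}^{-\beta}\Bigr)^2\lesssim h^{-1-2\theta}.
\]
The $k$th summand of $D$ equals $\xi_k-U_k+\sum_sa_sb_s(\epsilon_{k-s}^2-\sigma_{k-s}^2)$. For fixed $s$, the terms with lag $s$ are martingale differences in $k$, and their $L_p$ norms are summable in $s$. This gives the maximal inequality in \eqref{cov}. The decomposition of $D_k$ holds with
\[
R_k=\sum_{s\ge0}\Bigl(\sum_{t>s}a_tb_t\Bigr)(\epsilon_{k-s}^2-\sigma_{k-s}^2),
\]
whose coefficients are $O(\ab s^{-1/2-\theta})$. Hence, over an interval $A$ of length $m$, the variances of $S(A)$ and of the increment of $D$ differ by $O(\sqrt m)$. So (V) holds for $D$ if and only if it holds for $S$, up to the constant.

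Under (S), $\xi$ is weakly stationary and its covariances sum to $\alpha_n^2$. By \eqref{cov}, $\Var S(A)=\alpha_n^2m+O(m^{1-2\theta})$, which gives (V). In $\sum_A(\xi_i-\xi_i^\circ)$ the lag $s$ contributes at most $2\min(s,m)$ martingale differences of $L_{2p}$ norm $O(\ab s^{-1-\theta})$. The sum therefore has $L_{2p}$ norm $O(m^{1/2-\theta})$. Dyadic chaining bounds the left side of \eqref{mart} by $C\sum_{m=2^i\le N}(N/m)^{1/(2p)}m^{1/2-\theta}$, and \eqref{mart} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
Let $\chi_i=\one\{|\epsilon_i|>C\ab i^\tau\}$, with $C$ so large that $E\chi_i\le1/2$. Put $\bar\epsilon_i=\epsilon_i$ if $\chi_i=0$. Otherwise draw $\bar\epsilon_i$ independently from the law of $\epsilon_i$ given $\chi_i=0$. Then $\bar\epsilon_i$ is independent of $\chi_i\epsilon_i$. Let $(\hat\epsilon_i,\hat U_i)=E[(\epsilon_i,U_i)\mid\bar\epsilon_i]$. Then $|\hat\epsilon_i|\lesssim\ab i^\tau$, $|\hat U_i|\lesssim\ab i^{2\tau}$ and
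\begin{align*}
\epsilon_i-\hat\epsilon_i&=(\chi_i\epsilon_i-E\chi_i\epsilon_i)-(\chi_i-E\chi_i)\bar\epsilon_i,\\
U_i-\hat U_i&=\Xi_i-\Xi_i',\qquad \Xi_i=g_0(\chi_i\epsilon_i^2-E\chi_i\epsilon_i^2),\quad\Xi_i'=g_0(\chi_i-E\chi_i)\bar\epsilon_i^2 .
\end{align*}
Apply Sakhanenko's inequality with $s=p$ to the $\Xi_i$ on each block $\cB_j$. This gives independent standard normal $\zeta_i$, independent of $(\bar\epsilon_i)$, with
\[
\Bigl\|\max_{k\le N}\Bigl|\sum_{1\le i\le k}(\Xi_i-\|\Xi_i\|_2\zeta_i)\Bigr|\Bigr\|_p\lesssim N^{1/p}.
\]
For $i\le0$ take fresh normal variables $\zeta_i$. Using further independent normal variables, choose $\zeta_i'$ so that $(\zeta_i',\|U_i-\hat U_i\|_2\zeta_i)$ is a centered Gaussian vector with the covariance matrix of $(\epsilon_i-\hat\epsilon_i,U_i-\hat U_i)$. Define $(\tilde\epsilon_i,\tilde U_i)$ as the sum of this vector and $(\hat\epsilon_i,\hat U_i)$. The claims on covariances and moments are then immediate.

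Call independent centered variables $\delta_i$ \emph{small} if $E\delta_i^2\lesssim\ab i^{-(2p-2)\tau}$ and $E|\delta_i|^p\lesssim\ab i^{-p\tau}$. By (A), the sequences $\epsilon_i-\hat\epsilon_i$, $\zeta_i'$, $\Xi_i'$ and $(\|\Xi_i\|_2-\|U_i-\hat U_i\|_2)\zeta_i$ are small. If $0\le c_i\le1$ and $\sum c_i^2\le N$, then splitting at $|i|=N$ gives
\begin{equation}\label{small}
\Bigl(\sum c_i^2E\delta_i^2\Bigr)^{1/2}+\Bigl(\sum c_i^pE|\delta_i|^p\Bigr)^{1/p}\lesssim N^{1/2-(p-1)\tau}+N^{1/p-\tau}\lesssim N^{2\tau}.
\end{equation}
With \eqref{Ros}, this settles the partial sums of $U_i-\tilde U_i$.

For the remaining terms we pass from $\epsilon$ to $\hat\epsilon$, and from $\hat\epsilon$ to $\tilde\epsilon$. For each lag $s$, the difference consists of martingales of the forms
\[
\sum_i\delta_i\sum_lh_l\epsilon^*_{i-l}\qquad\text{and}\qquad\sum_i\epsilon_i^*\sum_lh_l\delta_{i-l}.
\]
Here $h=f(s,\cdot)$, the index $i$ runs through $N$ consecutive integers, the pairs $(\epsilon_i^*,\delta_i)$ are independent and centered, $\|\epsilon_i^*\|_p\lesssim1$, and $\delta$ is small. By \eqref{Ros} and \eqref{small}, the maximum of the first martingale has $L_p$ norm $O(\|h\|_{\ell_2}N^{2\tau})$. For the second, \eqref{Ros} gives the bound $C\|\sum_j\delta_jx_j\|_p$ with the vectors $x_j=(h_{i-j})_i\in\mathbb R^N$. They satisfy $|x_j|\le\|h\|_{\ell_2}$ and $\sum|x_j|^2=N\|h\|_{\ell_2}^2$, so the same estimate follows. Summing over $s$ proves \eqref{trunc}. The argument applies to $\xi^\circ$ as well.

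In the i.i.d.\ case split $\Xi_i=\Xi_i^{(1)}+\Xi_i^{(2)}$ into the centered parts coming from $\epsilon_i^2\le i^{1/p}$ and $\epsilon_i^2>i^{1/p}$. By Fubini's theorem,
\[
\sum_ii^{-(p+1)/p}E|\Xi_i^{(1)}|^{p+1}+\sum_ii^{-2/p}E|\Xi_i^{(2)}|^2<\infty .
\]
Obtain $\zeta_i$ from Sakhanenko's inequality for $\Xi^{(1)}_i$ with $s=p+1$. The error is $o(k^{1/p})$ a.s.\ by the Borel--Cantelli lemma. By Kolmogorov's criterion, so are the partial sums of $\Xi_i^{(2)}$ and of $(\|\Xi_i\|_2-\|\Xi_i^{(1)}\|_2)\zeta_i$. All other errors have maxima of order $N^{2\tau}$ in $L_p$, and hence are $o(k^{1/p})$ a.s.
\end{proof}

From now until the proof of Theorem~\ref{T1} we work with the variables of Lemma~\ref{L2} and drop the tildes. Two cases are treated together.

\emph{Case I.} (V) holds, $\alpha=\alpha_n>0$ and $K=1$.

\emph{Case II.} (S) holds with $\alpha_n>0$, and $\xi$ is replaced by $\xi^\circ/\alpha_n$. Thus $U_k$ is divided by $\alpha_n$, $f(0,l)=g_l/\alpha_n$, and $f(s,l)=0$ for $s\ge1$. Here we put $\alpha=1$, $\kappa=\theta$ and $K=\max(1,1/\alpha_n)$.

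Let $f(s,l)=0$ for $s<0$, $\bar f(l)=\sum_s|f(s,|l|)|$ and $\bar f(0)=0$. In both cases $\alpha\lesssim1$ and
\begin{equation}\label{reg}
E|U_i|^q\lesssim(K\ab i^{2\tau})^{q-2},\qquad\|\bar f\|_{\ell_2}\lesssim1,\qquad\sum_{s\ge d}|f(s,l)|\lesssim K(d+l)^{-1/2-\theta}.
\end{equation}
Fix $p'\in(p,p+1)$. Then fix $\eta>0$ so small that
\begin{equation}\label{eta}
\eta\le\min\Bigl\{\frac1{12},\frac\kappa2,\frac12-\kappa\Bigr\},\qquad2\tau+6\eta<\frac1p,\qquad(2\tau+4\eta)p'+\frac{2\eta}{1-2\kappa}\le1 .
\end{equation}
Below, $q$ is any fixed number with $q\ge\max(p,6/\eta)$.

Let $A\subset[1,L]$ be an integer interval of length $m$, and put $T=K^{1/2}L^{\tau+\eta}$. Let $\bz(k)$ be vectors in $\ell_2$ with $\bz(k)=0$ for $k\le0$. For $j<i$ define
\[
P_{ij}=\sum_{k\in A}f(k-i,i-j),\qquad Q_{ij}=Q_{ji}=\sum_k\bz(k)f(k-i,i-j),
\]
and let $P_{ij}=0$ for $j\ge i$ and $Q_{ii}=0$. Put
\begin{gather*}
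V_i=\sum_jP_{ij}\epsilon_j,\qquad F_i=\sum_jQ_{ij}\epsilon_j,\\
e_i=\one_A(i)U_i+\epsilon_iV_i,\qquad H_i=\bz(i)U_i+\epsilon_iF_i,\qquad\Lambda=\sum_ie_iH_i .
\end{gather*}
Then $S(A)=\sum_ie_i$ is the martingale decomposition of $S(A)$, and $H_i$ is the part of $\sum_k\bz(k)\xi_k$ that involves the pair $(\epsilon_i,U_i)$. We write $e_i'$, $H_i'$ for the variables obtained by replacing this pair with an independent copy.

\begin{lemma}\label{LA}
We have $\|S(A)\|_q\lesssim\sqrt m+T^2$. If $|\bz(k)|\le1$ for all $k$ and $m\ge T^4$, then
\begin{gather}
\|\Lambda-E\Lambda\|_q\lesssim Km^{1-\kappa}+T^2\sqrt m,\label{A1}\\
\Bigl\|\sum_i(|e_i|+|e_i'|)|H_i-H_i'|^2\Bigr\|_q\lesssim T^2m .\label{A2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: coefficients.} Only indices $i\le\max A$ contribute, and we restrict $i$ accordingly. Put
\[
\omega_i=(1+\dist(i,A)/m)^{-1-\theta/2},\qquad\psi_j=\min\{1,K(L/\ab j)^{1/2}\}.
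\]
Then $\sum\omega_i\lesssim m$. Since $\tau<1/6$ and $1/q\le\eta\le1/12$, for $u=1,2,3$ and $0\le c<1$ we have
\begin{equation}\label{wts}
\|(\omega_i\ab i^{u\tau})_i\|_{\ell_q}+\|(\psi_j^u\ab j^{u\tau})_j\|_{\ell_q}\lesssim T^u,\qquad\sum_{i,i'}\omega_i\omega_{i'}\ab{i-i'}^{-c}\lesssim m^{2-c}.
\end{equation}
Clearly $|P_{ij}|,|Q_{ij}|\le\bar f(i-j)$. If $d=\dist(i,A)>m$, then $P_{ij}=0$ in Case II, and in Case I \eqref{fb} gives
\begin{equation}\label{far}
|P_{ij}|\lesssim md^{-\beta}(d+i-j)^{-\beta}\lesssim\omega_im^{-\theta/2}(d+i-j)^{-1/2-\theta/2}.
\end{equation}
Hence $|P_{ij}|\lesssim\omega_i(\bar f+\bar f_1)(i-j)$ for all $i,j$, where $\bar f_1(l)=m^{-\theta/2}(m+|l|)^{-1/2-\theta/2}$ has $\ell_2$ norm $O(m^{-\theta})$.

Let $F^0_{ij}=P_{ij}/\omega_i$, $F^-_{ij}=Q_{ij}\one_{j<i}$ and $F^+_{ij}=Q_{ij}\one_{j>i}$. Write $F^\bullet$ for any of these arrays, and $F_i^\bullet=\sum_jF_{ij}^\bullet\epsilon_j$. Each array has rows and columns bounded in $\ell_2$. For $|j|\ge2L$, \eqref{reg} and \eqref{far} give $|F^\bullet_{ij}|\lesssim K|j|^{-1/2}$. Consequently,
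\begin{equation}\label{cols}
|F_{ij}^\bullet|\lesssim\psi_j,\qquad\sum_i\omega_i|F_{ij}^\bullet|^2\lesssim\psi_j^2,\qquad\sum_i\omega_i|F_{ij}^\bullet|\lesssim\sqrt m\,\psi_j .
\end{equation}
For predictable Hilbert space valued $x_j$, \eqref{Ros} and \eqref{wts} yield
\begin{equation}\label{lin}
\Bigl\|\sum_j\epsilon_jx_j\Bigr\|_q\lesssim\Bigl\|\Bigl(\sum_j|x_j|^2\Bigr)^{1/2}\Bigr\|_q+T\sup_j\frac{\|x_j\|_q}{\psi_j}.
\end{equation}
In particular,
\begin{equation}\label{Fb}
\|F_i^\bullet\|_q\lesssim T,\qquad\Bigl\|\Bigl(\sum_i\omega_i|F_i^\bullet|^2\Bigr)^{1/2}\Bigr\|_q\lesssim\sqrt m+T .
\end{equation}
For $1\le i\le L$ we also have $\|U_i\|_2\lesssim1$, $E|U_i|^3\lesssim T^2$, $\|U_i\|_4\lesssim T$ and $\|U_i\|_q\lesssim T^2L^{-2\eta}$. The factor $L^{-2\eta}$ absorbs the $L^{1/q}$ that arises in $\ell_q$ sums over these $i$. The bound for $S(A)$ now follows from \eqref{Ros}, \eqref{wts} and \eqref{Fb}.

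\emph{Step 2: proof of \eqref{A1}.} Let $\mu_i=EU_i\epsilon_i$, and consider the martingale differences
\[
y_i=\one_A(i)(U_i^2-EU_i^2)+(U_i\epsilon_i-\mu_i)V_i,\qquad y_i'=\one_A(i)(U_i\epsilon_i-\mu_i)+(\epsilon_i^2-\sigma_i^2)V_i .
\]
Up to a constant vector, $\Lambda$ equals
\begin{equation}\label{four}
\sum_i(y_i\bz(i)+y_i'F_i^-)+\sum_iy_i'F_i^++\sum_i\mu_i(\bz(i)V_i+\one_A(i)F_i)+\sum_i\sigma_i^2V_iF_i .
\end{equation}
Here $y_i$ is needed only for $i\ge1$. By Step 1, the conditional standard deviations of $y_i$ and $y_i'$ have $L_q$ norms $O(\omega_iT^2)$ and $O(\omega_iT)$, respectively. Moreover, the sequences $(\|y_i\|_q)_{i\ge1}$ and $(\|y_i'\|_{2q})_i$ have $\ell_q$ norms $O(T^4)$ and $O(T^3)$. So \eqref{Ros} bounds the first sum in \eqref{four} by $C(T^2\sqrt m+T^4)\lesssim T^2\sqrt m$.

The second sum is $\sum_j\epsilon_jx_j$ with the predictable variables $x_j=\sum_iy_i'F_{ij}^+$. Apply \eqref{Ros} to the vector $(x_j)_j$ and to each $x_j$. This gives
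\[
\Bigl\|\Bigl(\sum_j|x_j|^2\Bigr)^{1/2}\Bigr\|_q+\sup_j\frac{\|x_j\|_q}{\psi_j}\lesssim T\sqrt m+T^3 .
\]
By \eqref{lin}, the second sum is also $O(T^2\sqrt m)$ in $L_q$.

Put $\varphi(h)=\sum_l\bar f(l)\bar f(l+h)$, so that $\varphi(h)\lesssim\min(1,K^2\ab h^{-2\theta})$. The third sum is a linear form $\sum_j\epsilon_jx_j$ with deterministic $x_j$. By \eqref{cols} and \eqref{wts}, $|x_j|\lesssim\sqrt m\,\psi_j$ and
\[
\sum_j|x_j|^2\lesssim\sum_{i,i'}\omega_i\omega_{i'}\bigl(\varphi(i-i')+m^{-2\theta}\bigr)\lesssim K^2m^{2-2\theta}.
\]
Its $L_q$ norm is thus $O(Km^{1-\theta}+T\sqrt m)$. If the third moments of the original innovations vanish, then $\mu_i=0$ and this sum is absent.

The fourth sum is $\sum_{j,l}\Gamma_{jl}\epsilon_j\epsilon_l$, where $\Gamma_{jl}=\sum_i\sigma_i^2P_{ij}Q_{il}$. We have
\[
\|\Gamma\|^2:=\sum_{j,l}|\Gamma_{jl}|^2\lesssim\sum_{i,i'}\omega_i\omega_{i'}\bigl(\varphi(i-i')+m^{-2\theta}\bigr)\varphi(i-i').
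\]
This is always $O(K^2m^{2-2\theta})$, and it is $O(m^{2-4\theta})$ if $K=1$ and $\theta<1/4$. So $\|\Gamma\|\lesssim Km^{1-\kappa}$. By \eqref{cols} and Minkowski's inequality, the $j$th row and the $j$th column of $\Gamma$ have $\ell_2$ norm $O(\sqrt m\,\psi_j)$, and $|\Gamma_{jl}|\lesssim\sqrt m\,\psi_j\psi_l$. The off-diagonal part of the sum is $\sum_j\epsilon_jx_j$ with $x_j=\sum_{l<j}(\Gamma_{jl}+\Gamma_{lj})\epsilon_l$. By \eqref{lin},
\[
\Bigl\|\Bigl(\sum_j|x_j|^2\Bigr)^{1/2}\Bigr\|_q\lesssim\|\Gamma\|+T\sqrt m,\qquad\|x_j\|_q\lesssim T\sqrt m\,\psi_j .
\]
Another application of \eqref{lin} bounds the off-diagonal part by $C(\|\Gamma\|+T^2\sqrt m)$. The centered diagonal part obeys the same bound, by \eqref{Ros} and \eqref{wts}. This proves \eqref{A1}.

\emph{Step 3: proof of \eqref{A2}.} By Young's inequality it suffices to bound $\sum_{i\ge1}\omega_i|U_i|^3$ and $\sum_i\omega_i|\epsilon_i|^3|F_i^\bullet|^3$, and the same sums with the independent copies of $U_i$ and $\epsilon_i$. Use Rosenthal's inequality for nonnegative terms, with time reversed in the case of $F^+$. The first sum is $O(mT^2+T^6)$ in $L_q$, and the second is $O(\|\sum_i\omega_i|F_i^\bullet|^3\|_q+T^6)$. By the Cauchy--Schwarz inequality and \eqref{Fb},
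\[
\Bigl\|\sum_i\omega_i|F_i^\bullet|^3\Bigr\|_q\le\Bigl\|\Bigl(\sum_i\omega_i|F_i^\bullet|^2\Bigr)^{1/2}\Bigr\|_{2q}\Bigl(\sum_i\omega_i\|F_i^\bullet\|_{4q}^4\Bigr)^{1/2}\lesssim(\sqrt m+T)\sqrt m\,T^2 .
\]
Since $m\ge T^4$, \eqref{A2} follows.
\end{proof}

We now construct the coupling. On each block $\cB_j$ take the orthonormal Haar basis. It consists of the normalized constant and the normalized differences of the indicators of the two halves of each dyadic subinterval. Together these functions form an orthonormal basis $(h_I)$ of $\ell_2(\mathbb N)$. Let $m_I$ be the length of the support of $h_I$, and write $I\in\cB_j$ if that support lies in $\cB_j$. For any numbers $x_I$,
\begin{equation}\label{haar}
\max_{k\in\cB_j}\Bigl|\sum_{i=2^j}^k\sum_Ix_Ih_I(i)\Bigr|\le2\sum_m\sqrt m\max_{I\in\cB_j,\,m_I=m}|x_I| .
\end{equation}
Here and below, sums over $m$ or $m'$ run through powers of two.

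Let $X_I=\alpha^{-1}\sum_kh_I(k)\xi_k$, and let $W_I$ be standard Brownian motions, independent of each other and of everything else. For $t\ge0$ define
\[
s_I(t)=\bigl((m_It)^{1-\eta}-1\bigr)_+,\qquad O_I(t)=s_I(t)X_I+W_I(s_I(t)).
\]
Thus $X_I$ is observed in noise from the time at which the scale $\ell=1/t$ drops below $m_I$. Let $(\cO_t)$ be the filtration generated by all the $O_I$. With predictable versions of the conditional expectations, put
\[
M_I=O_I-\int_0^\cdot E[X_I\mid\cO_t]\,ds_I(t),\qquad\rho_I(t)=E[X_I\mid\cO_t]-\frac{O_I(t)}{1+s_I(t)} .
\]
The $M_I$ are continuous $(\cO_t)$-martingales. They have quadratic variations $s_I$ and zero covariations. By L\'evy's characterization, the variables $G_I=\int_0^\infty dM_I/(1+s_I)$ are independent and standard normal. The process $O_I/(1+s_I)$ has differential $(dM_I+\rho_I\,ds_I)/(1+s_I)$, starts at $0$ and tends to $X_I$. Hence
\begin{equation}\label{rep}
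X_I=G_I+(1-\eta)\int_0^{m_I}\rho_I(1/\ell)\,\frac{d\ell}\ell .
\end{equation}
The integral converges absolutely by the next lemma.

\begin{lemma}\label{LB}
Let $I\in\cB_j$, $L=2^{j+1}$ and $0<\ell<m=m_I$. Then
\[
\alpha\sqrt m\,\|\rho_I(1/\ell)\|_q\lesssim\alpha^{-2}K\Bigl(\frac\ell m\Bigr)^\eta\bigl(\ell^{1/2-\kappa}+L^{2\tau+4\eta}\ell^\eta\bigr).
\]
\end{lemma}

\begin{proof}
Fix $t=1/\ell$. We have $(1+s_I)\rho_I=E[X_I-W_I(s_I)\mid\cO_t]$ and $1+s_I=(m/\ell)^{1-\eta}$. Let
\[
\mathcal N=\alpha\sqrt m\,(1+s_I)\|\rho_I\|_q .
\]
The first bound of Lemma~\ref{LA} gives $\mathcal N\lesssim T^2+m\ell^{-1/2}$. For $\ell<2T^4$ this implies $\mathcal N\lesssim T^2m/\max(\ell,\sqrt\ell)$.

Now let $\ell\ge2T^4$. For the indices $J$ with $s_J>0$ put $Z_J=W_J(s_J)/\sqrt{s_J}$, and let $\bz(k)=(\sqrt{s_J}h_J(k))_J$. Then
\[
|\bz(k)|^2\lesssim\sum_{m'>\ell}\frac{(m'/\ell)^{1-\eta}}{m'}\lesssim\frac1\ell,\qquad\sum_kh_I(k)\,\bz(k)\cdot Z=W_I(s_I).
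\]
The function $\sqrt m\,h_I$ is a signed sum of indicators of at most two intervals $A$, of length $m$ or $m/2$. It therefore suffices to estimate $E[S(A)-\alpha\sum_{k\in A}\bz(k)\cdot Z\mid\cO_t]$ for these intervals.

\emph{A resampling identity.} Resampling $(\epsilon_i,U_i)$ decreases the vector $(\sqrt{s_J}X_J)_J$ by $u_i=(H_i-H_i')/\alpha$. Let $\Phi$ be a bounded functional of the observations up to time $t$, and let $\Phi'$ be its value after this resampling. Put $\mathcal E_i=\exp(-u_i\cdot Z-|u_i|^2/2)$ and $\Omega_i=\{|u_i|\le1\}$. We use, in turn, the Cameron--Martin formula, the symmetry of $\Omega_i$ in the two copies, and $E[e_i'\Phi]=0$. This gives
\[
E[e_i\one_{\Omega_i}\mathcal E_i\Phi]=E[e_i\one_{\Omega_i}\Phi']=E[e_i'\one_{\Omega_i}\Phi]=-E[e_i'\one_{\Omega_i^c}\Phi].
\]
Hence $E[e_i\Phi]=E[(e_i\,u_i\cdot Z+\mathcal R_i)\Phi]$, where
\[
\mathcal R_i=\one_{\Omega_i}e_i(1-\mathcal E_i-u_i\cdot Z)+\one_{\Omega_i^c}(e_i-e_i'-e_i\,u_i\cdot Z).
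\]
With respect to $Z$ alone, $\mathcal R_i$ has $L_q$ norm $O((|e_i|+|e_i'|)|u_i|^2)$. The term with $H_i'$ in $e_i\,u_i\cdot Z$ vanishes on integrating out the copy. Summing over $i$, we obtain
\begin{equation}\label{stein}
E[S(A)\mid\cO_t]=E\Bigl[\alpha^{-1}\Lambda\cdot Z+\sum_i\mathcal R_i\Bigm|\cO_t\Bigr].
\end{equation}

\emph{The mean of $\Lambda$.} Coordinatewise, $Ee_iH_i=E[e_i\sum_k\bz(k)\xi_k]$. Therefore
\[
E\Lambda-\alpha^2\sum_{k\in A}\bz(k)=\sum_k\phi(k)\bz(k),\qquad\phi(k)=\Cov(S(A),\xi_k)-\alpha^2\one_A(k).
\]
In Case II, $\phi=0$. In Case I, \eqref{cov} gives $\sum_{k\notin A}|\phi(k)|\lesssim m^{1-2\theta}$. For an interval $A'\subset A$, (V) and \eqref{cov} give
\[
\sum_{k\in A'}\phi(k)=\Var S(A')-\alpha^2|A'|+\Cov(S(A\setminus A'),S(A'))=O(|A'|^{1-\kappa}).
\]
At most $C(1+m/m')$ basis functions with support of length $m'$ meet $A$. Since $\eta<1-2\kappa$,
\[
\Bigl|\sum_{k\in A}\phi(k)\bz(k)\Bigr|^2\lesssim\sum_{m'>\ell}\Bigl(\frac{m'}\ell\Bigr)^{1-\eta}\Bigl(1+\frac m{m'}\Bigr)\frac{\min(m,m')^{2-2\kappa}}{m'}\lesssim\frac{m^{2-2\kappa}}\ell .
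\]
So $|E\Lambda-\alpha^2\sum_A\bz(k)|\lesssim\ell^{-1/2}m^{1-\kappa}$.

Combine this with \eqref{stein} and with Lemma~\ref{LA}, applied to a constant multiple of $\sqrt\ell\,\bz$. We get
\[
\mathcal N\lesssim\alpha^{-2}\bigl(Km^{1-\kappa}\ell^{-1/2}+T^2m/\ell\bigr).
\]
Thus $\mathcal N\lesssim\alpha^{-2}(Km^{1-\kappa}\ell^{-1/2}+T^2m\ell^{3\eta-1})$ for all $0<\ell<m$. Now divide by $(m/\ell)^{1-\eta}$ and use $2\eta\le\kappa$ and $m\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We are in Case I, and we again write $\tilde\xi$ for the variables of Lemma~\ref{L2}. The idea is to regard the moderate part of the drift as a displacement, and to absorb the rest by a change of measure.

Let numbers $x_j\ge2^{(j+1)/p'}$ be given. Consider one block $\cB_j$, and put $L=2^{j+1}$, $x=x_j$ and $\ell_*=x^{2/(1-2\kappa)}$. By \eqref{eta}, $L^{2\tau+4\eta}\ell_*^\eta\le x$. So for $I\in\cB_j$ with $m_I=m$, Lemma~\ref{LB} gives
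\begin{equation}\label{env}
\|\rho_I(1/\ell)\|_q\lesssim m^{-1/2}(\ell/m)^\eta\,x\max\{(\ell/\ell_*)^\eta,(\ell/\ell_*)^{1/2-\kappa}\}.
\end{equation}
Define
\begin{gather*}
y_I(\ell)=m^{-1/2}(\ell/m)^\eta\,x\,(\ell/\ell_*)^{\eta/2}\one\{\ell\le\ell_*\},\qquad\rho_I^\circ=\rho_I\one\{|\rho_I|>y_I\},\\
\tilde G_I=\int_0^\infty\frac{dM_I+\rho_I^\circ\,ds_I}{1+s_I}.
\end{gather*}
By \eqref{rep}, $|X_I-\tilde G_I|\le\int_0^my_I(\ell)\,d\ell/\ell$. Since $\sum_{m>\ell}(\ell/m)^\eta\lesssim1$, the right side of \eqref{haar} for these differences is $O(x)$. Hence $\tilde B(k)=\sum_{i\le k}\sum_I\tilde G_Ih_I(i)$ satisfies the deterministic bound
\begin{equation}\label{det}
\Bigl|\sum_{i\le k}\tilde\xi_i-\alpha\tilde B(k)\Bigr|\lesssim x_0+\dots+x_j,\qquad k\in\cB_j,\quad\text{a.s.}
\end{equation}

For $\ell\le\ell_*$ use $E(\rho_I^\circ)^2\le y_I^{2-q}\|\rho_I\|_q^q$ and $q\eta\ge6$. For $\ell>\ell_*$ use \eqref{env} directly. This gives
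\[
E(\rho_I^\circ)^2\lesssim m^{-1}x^2\min\{(\ell/\ell_*)^3,(\ell/\ell_*)^{1-2\kappa}\}.
\]
At most $L/m$ indices $I\in\cB_j$ have $m_I=m$, and $ds_I\le(m/\ell)\,d\ell/\ell$. Summing over $m>\ell$,
\begin{align*}
\sum_{I\in\cB_j}E\int(\rho_I^\circ)^2ds_I&\lesssim Lx^2\int_0^\infty\ell^{-2}\min\{(\ell/\ell_*)^3,(\ell/\ell_*)^{1-2\kappa}\}\frac{d\ell}\ell\\
&\lesssim Lx^2\ell_*^{-2}=Lx^{-p_\kappa}.
\end{align*}
For any set of indices, the law of $(M_I+\int\rho_I^\circ ds_I)_I$ has relative entropy at most $\frac12\sum_IE\int(\rho_I^\circ)^2ds_I$ with respect to the law of $(M_I)_I$. This is the standard consequence of Girsanov's theorem, see F\"ollmer (1985) and Lehec (2013). For infinite sets it follows from finite ones by monotone convergence. The bound passes to the functions $\tilde G_I$ and $G_I$ of these processes.

Apply Pinsker's inequality, and then the maximal coupling to the sequence of blocks. We obtain, on an extension, a standard Brownian motion $B$ such that for all $j\ge0$
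\begin{equation}\label{tv}
P\bigl(B\text{ and }\tilde B\text{ have different increments at some }k\ge2^j\bigr)\lesssim\Bigl(\sum_{i\ge j}2^ix_i^{-p_\kappa}\Bigr)^{1/2}.
\end{equation}

(i) Put $x_j=c_0\inf_{i\ge j}2^{-c(i-j)}r(2^i)$, where $c=1/(2\max(p,p_\kappa))$. Then
\[
x_0+\dots+x_j\lesssim c_0r(2^j),\qquad\sum_j2^jx_j^{-s}\lesssim c_0^{-s}\sum_kr(k)^{-s},\quad s\in\{p,p_\kappa\}.
\]
Choose $c_0$ so that the left side of \eqref{det} is at most $r(k)/2$. We may assume $\sum_j2^{j+1}x_j^{-p}\le1$, since otherwise the claim is trivial for large $C$. Then $x_j\ge2^{(j+1)/p'}$, as required. By Lemmas~\ref{L1} and \ref{L2},
\begin{equation}\label{red}
\Bigl\|\max_{k\le N}\Bigl|D_k-\sum_{i\le k}\tilde\xi_i\Bigr|\Bigr\|_p\lesssim N^{1/p}.
\end{equation}
By Markov's inequality on each block, this difference exceeds $r(k)/2$ for some $k$ with probability $O(\sum r(k)^{-p})$. Now use \eqref{tv} with $j=0$.

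(ii) Choose a nondecreasing $r_1=o(r)$ with $\sum r_1(k)^{-\bar p}<\infty$. After multiplying $r_1$ by a large constant, the construction in (i) applies to it. By \eqref{red} and \eqref{det}, the variables $\sup_k|D_k-\alpha\tilde B(k)|/r_1(k)$ are a.s.\ finite and tight in $n$. By \eqref{tv}, $B-\tilde B$ is constant from a random time on, and these times are tight in $n$. Up to any fixed time, $B$ and $\tilde B$ are tight, the latter by \eqref{det}. So $\sup_k|B(k)-\tilde B(k)|$ is a.s.\ finite and tight, and (ii) follows.

(iii) Take $p'<p_\kappa$ and $x_j=2^{(j+1)/p'}$. By \eqref{det} and \eqref{tv}, $\sum_{i\le k}\tilde\xi_i-\alpha B(k)=O(k^{1/p'})$ a.s. Use the last assertion of Lemma~\ref{L2}, and note that the stationary $L_p$ sequence $R_k$ is $o(k^{1/p})$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $B(k)=\sum_{i\le k}\sum_IG_Ih_I(i)$. By \eqref{rep} and Lemma~\ref{LB},
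\[
\alpha\sqrt m\,\|X_I-G_I\|_q\lesssim\alpha^{-2}K(m^{1/2-\kappa}+L^{2\tau+5\eta}).
\]
A maximum over at most $L/m$ indices costs a factor $(L/m)^{1/q}$ in $L_q$. By \eqref{haar} and \eqref{eta}, the maximal error accumulated within $\cB_j$ has $L_q$ norm $O(\alpha^{-2}K(L^{1/2-\kappa}+L^{1/p}))$. Sum over the blocks that meet $[1,N]$. Case I and \eqref{red} give (i).

For (ii), multiply the bound of Case II by $\alpha_n$ and note that $\alpha_nK\lesssim1$. Then add the errors from $R_0-R_k$, \eqref{mart} and \eqref{trunc}. If $\alpha_n=0$, then $\xi^\circ=0$ and Lemma~\ref{L1} suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
It suffices to make $C_n=\sup_kk^{\lambda-1/2}|\Delta_{nk}|$ tight. Indeed, we may then realize the $n$th coupling so that $C_n$ is its quantile function evaluated at one common uniform variable. By tightness, $C^*=\sup_nC_n$ is finite.

If $\inf\alpha_n>0$, apply Theorem~\ref{T1}(ii), noting that $1/2-1/p_\kappa=2\kappa/(1+2\kappa)$. Under (S), sum the bound of Theorem~\ref{T2}(ii) over dyadic $N$. In general, use the coupling of Theorem~\ref{T2}(i) if $\alpha_n>0$, and fix a small $c>0$. If $\alpha_n>N^{-2c}$, the maximal error up to $N$ is $O(N^{4c}(N^{1/2-\kappa}+N^{1/p}))$ in $L_2$. Otherwise apply (V) at about $N^c$ equidistant points, and \eqref{cov} between them. For any coupling, this gives
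\[
\Bigl\|\max_{k\le N}|\Delta_{nk}|\Bigr\|_2\lesssim N^c\bigl(\alpha_n\sqrt N+N^{(1-\kappa)/2}\bigr)+N^{c/p+(1-c)/2}.
\]
For small $c$, both bounds are $O(N^{1/2-\lambda'})$ with some $\lambda'>0$. Take $\lambda<\lambda'$ and sum over dyadic $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We return to the original innovations. We have $\alpha^2\ge g_1^2>0$. For an interval $A$ of length $m\ge4$, let $Z_A$ and $Z_A^*$ be the increments of $D$ and $\alpha B$ over $A$, divided by $\sqrt m$. All their moments are bounded, by \eqref{cov}. Let $\phi(y)=y^3$ in case (a), and $\phi(y)=\alpha^2-y^2$ in case (b). Then $E\phi(Z_A^*)=0$ and
\begin{equation}\label{lip}
|\phi(y)-\phi(y')|\lesssim|y-y'|(1+y^2+y'^2).
\end{equation}
We claim that
\begin{equation}\label{bias}
E\phi(Z_A)\gtrsim m^{-\kappa}.
\end{equation}
Put $\Gamma_{ij}=\sum_{k\in A}c_{k-i}c_{k-j}\ge0$, with $c_j=0$ for $j<0$. Put also $\varphi(h)=\sum_jc_jc_{j+h}\asymp\ab h^{-1/2-\theta}$.

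In case (a), $\epsilon_i^2-1=\mu\epsilon_i$ with $\mu=E\epsilon_0^3>0$. By induction, all moments of $\epsilon_i$ are nonnegative. Since $\sqrt m\,Z_A=\mu\sum_i\Gamma_{ii}\epsilon_i+\sum_{i\ne j}\Gamma_{ij}\epsilon_i\epsilon_j$, it follows that
\[
m^{3/2}EZ_A^3\ge6\mu^2\sum_{i\ne j}\Gamma_{ii}\Gamma_{jj}\Gamma_{ij}.
\]
For $i,j$ in the first half of $A$ we have $\Gamma_{ii}\ge1$ and $\Gamma_{ij}\gtrsim m^{-1/2-\theta}$. This proves \eqref{bias}. In case (b), $\alpha^2-EZ_A^2=2\sum_h\min(1,|h|/m)\varphi(h)^2\gtrsim m^{-2\theta}$. Assertion (i) follows from \eqref{lip}, \eqref{bias} and the Cauchy--Schwarz inequality.

Next, resampling $\epsilon_i$ changes $\phi(Z_A)$ by $O(m^{-1/2}\|\Gamma_{i\cdot}\|_{\ell_2})$ in $L_2$. Here $\|\Gamma_{i\cdot}\|_{\ell_2}\lesssim1$, and $\Gamma_{i\cdot}=0$ for $i>\max A$. If $d=\dist(i,A)\ge m$, then
\[
\|\Gamma_{i\cdot}\|_{\ell_2}^2=\sum_{k,k'\in A}c_{k-i}c_{k'-i}\varphi(k-k')\lesssim m^{-2\theta}(m/d)^{2\beta}.
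\]
For $j$ in a finite set $\mathcal J$, split $\cB_j$ into $n_j=2^j/m_j$ intervals $A$, whose length $m_j\in[4,2^{j-1}]$ is a power of two. Put
\[
w_j=2^jm_j^{-1-2\kappa},\qquad\Sigma=\sum_{j\in\mathcal J}w_j,\qquad\Psi=\sum_{j\in\mathcal J}m_j^{-\kappa}\sum_{A\subset\cB_j}\phi(Z_A).
\]
Define $\Psi^*$ in the same way from the $Z_A^*$. Then $E\Psi\gtrsim\Sigma$, $E\Psi^*=0$ and $\Var\Psi^*\lesssim\Sigma$. Resampling $\epsilon_i$ changes the $j$th term of $\Psi$, in $L_2$, by at most a constant times
\[
m_j^{-\kappa-1/2}\Bigl[\one\{\dist(i,\cB_j)\le m_j\}+m_j^{-\theta}n_j^{1-\beta}\min\{1,(2^j/\ab i)^\beta\}\Bigr].
\]
The indicators have bounded overlap in $j$. Suppose that all $w_j\le w$. Then $n_j\le wm_j^{4\theta}$, so $m_j^{-\theta}n_j^{1-\beta}\le w^{1-\beta}m_j^{-2\theta^2}$. Also $m_j^2\ge2^j/w$. The Efron--Stein inequality therefore gives
\[
(\Var\Psi)^{1/2}\lesssim\Sigma^{1/2}+\sum_{j\in\mathcal J}w_j^{1/2}w^{1-\beta}m_j^{-2\theta^2}\lesssim\Sigma^{1/2},
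\]
with a constant free of $w$, provided that $\min\mathcal J\ge j_0(w)$.

Let $\Omega_\varepsilon$ be the event that $|\Delta_k|\le\varepsilon m_j^{1/2-\kappa}$ for all $j\in\mathcal J$ and $2^j-1\le k<2^{j+1}$. On this event $|Z_A-Z_A^*|\le2\varepsilon m_j^{-\kappa}$. Hence $E|\Psi-\Psi^*|\one_{\Omega_\varepsilon}\lesssim\varepsilon\Sigma$, by \eqref{lip}. The inequalities of Markov and Chebyshev yield
\begin{equation}\label{low}
P(\Omega_\varepsilon)\lesssim\varepsilon+1/\Sigma .
\end{equation}
Note that $m_j^{1/2-\kappa}=(2^j/w_j)^{1/p_\kappa}$. Assertion (iii) follows from \eqref{low} with the single block satisfying $2^{j+1}\le N<2^{j+2}$, and with $w_j\asymp1/\varepsilon$.

For (ii), the series $\sum_j\min\{1,2^jr(2^{j+1})^{-p_\kappa}\}$ diverges. Choose numbers $w_j'$ of smaller order than its terms, still with divergent sum. Discard the $j$ with $w_j'<j^{-2}$, which preserves divergence. For the remaining large $j$ we can choose $m_j$ with $w_j\asymp w_j'$. Then $r(2^{j+1})=o(m_j^{1/2-\kappa})$. For given $R$ and $\varepsilon$, the event $\{\sup_k|\Delta_k|/r(k)\le R\}$ is thus contained in $\Omega_\varepsilon$ as soon as $\min\mathcal J$ is large. Since $\Sigma$ can be made arbitrarily large, \eqref{low} shows that this event has probability zero.
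\end{proof}

\end{document}
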